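# Global solutions to the Keller–Segel system with local sensing for every positive motility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Neumann problem for $u_t=\Delta(u\gamma(v))$, $\tau v_t=\Delta v-v+u$ in any dimension $N\ge2$. We prove that global very weak solutions exist for every continuous positive $\gamma$ and all nonnegative integrable initial data. No condition on $\gamma$ at infinity is needed. The initial density may be any diffuse measure, and this class is optimal. We also obtain global classical solutions for a class of smooth motilities that contains all bounded ones and all those with $\gamma'\le C(1+\gamma^2)$.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a smooth bounded domain, let $\tau>0$, and put $Q_T=(0,T)\times\Omega$. A *motility* is a continuous function $\gamma:[0,\infty)\to(0,\infty)$. We consider

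$$
\begin{cases}
u_t=\Delta(u\gamma(v)),\qquad \tau v_t=\Delta v-v+u&\text{in }(0,\infty)\times\Omega,\\
\partial_\nu(u\gamma(v))=\partial_\nu v=0&\text{on }(0,\infty)\times\partial\Omega,\\
(u,v)(0)=(u_0,v_0).
\end{cases}\tag{1}
$$

Let $\mathcal M_+$ be the set of finite nonnegative Borel measures on $\overline\Omega$, and let $u_0,v_0\in\mathcal M_+$. A *very weak solution* on $[0,T)$ is a pair of nonnegative functions such that $u,v,u\gamma(v)\in L^1(Q_{T'})$ for all $T'<T$ and

$$
\begin{aligned}
-\iint u\varphi_t-\int\varphi(0)\,du_0&=\iint u\gamma(v)\Delta\varphi,\\
-\tau\iint v\varphi_t-\tau\int\varphi(0)\,dv_0&=\iint (v\Delta\varphi-v\varphi+u\varphi)
\end{aligned}\tag{2}
$$

for all $\varphi\in C_c^\infty([0,T)\times\overline\Omega)$ with $\partial_\nu\varphi=0$. It is *global* if $T=\infty$. For integrable data this is Definition 1.1 of [6]. The condition $v>0$ a.e. imposed there is automatic unless both data vanish.

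### Previous results

Desvillettes, Laurençot, Trescases and Winkler [6, Theorem 1.2] proved that a global very weak solution exists if

$$
\sup\gamma<\infty,\qquad \frac1{\gamma(s)}\le K(1+s)^k,\qquad u_0\in L^p(\Omega)\text{ with }p>\frac N2,\qquad v_0\in L^\infty(\Omega).\tag{3}
$$

Weak solutions were also constructed by Li and Jiang [12] for smooth $\gamma$ with $\sup\gamma<1/\tau$, and by Burger, Laurençot and Trescases [3] for $\gamma(s)=e^{-s}$.

For $\gamma\in C^3$ and regular data, the best results known to me in arbitrary dimension build on [7, 8, 10]. They give global classical solutions in the following cases:

- $\limsup_{s\to\infty}\gamma(s)<1/\tau$, or $0<\inf\gamma\le\sup\gamma<\infty$ (Xiao and Jiang [14]);
- $\liminf_{s\to\infty}\gamma(s)>1/\tau$, or $\gamma'\ge0$ (Jiang and Laurençot [9]).

All of these results restrict $\gamma$ at infinity. For $\tau=1$, none of them applies to

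$$
\gamma(s)=2\sin^2s+e^{-s}\qquad\text{or}\qquad\gamma(s)=e^{s\sin s},\tag{4}
$$

even with smooth data.

### New results

Let $A=1-\Delta$ with Neumann boundary conditions, and let $G$ be its Green function. For $\mu\in\mathcal M_+$ put $A^{-1}\mu(x)=\int G(x,\xi)\,d\mu(\xi)\in[0,\infty]$. We call $\mu$ *diffuse* if $A^{-1}\mu<\infty$ holds $\mu$-a.e.

Every nonnegative $L^1$ function is diffuse, since its potential is integrable and hence finite Lebesgue-a.e. Surface measure on a smooth compact hypersurface is diffuse. A Dirac mass is not.

The main theorem removes all four hypotheses in (3).

**Theorem 1.** *Let $\gamma$ be any motility, let $u_0\in\mathcal M_+$ be diffuse, and let $v_0\in\mathcal M_+$. Then (1) has a global very weak solution, and $\int_\Omega u(t)=u_0(\overline\Omega)$ for a.e. $t$. In particular, this holds for all nonnegative $u_0,v_0\in L^1(\Omega)$.*

*If $A^{-1}u_0$ is bounded, then for every $T>0$ this solution also satisfies*

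$$
A^{-1}u\in L^\infty(Q_T),\qquad u^2\gamma(v)+uv\,(1+\gamma(v))\in L^1(Q_T).\tag{5}
$$

The class of initial densities cannot be enlarged.

**Theorem 2.** *Suppose $u_0\in\mathcal M_+$ is not diffuse, and let $v_0=A^{-1}u_0\in L^1(\Omega)$. Then there is a smooth decreasing motility $\gamma\le1$ for which (1) has no very weak solution on any interval $[0,T)$.*

Thus (1) is solvable for every motility and every initial signal if and only if $u_0$ is diffuse.

To state the regularity result, define

$$
\gamma^*(M)=\max_{[0,M]}\gamma,\qquad \beta(M)=\int_0^M\Big(\tau\min_{[s,M]}\gamma-1\Big)_+ds,
$$

$$
\omega(K)=\begin{cases}\log\log(e^e+K),&N=2,\\(1+K)^{(N-2)/2},&N\ge3.\end{cases}
$$

Consider the two conditions

$$
\text{(H1)}\quad\liminf_{M\to\infty}\frac{\omega(\gamma^*(M))}{M}=0,\qquad\qquad\text{(H2)}\quad\limsup_{M\to\infty}\beta(M)=\infty .
$$

**Theorem 3.** *Let $\gamma$ be a motility satisfying (H1) or (H2).*

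*(a) Suppose $\gamma\in C^3$ and*

$$
u_0,v_0\in W^{1,N+1}(\Omega),\qquad 0\le u_0\not\equiv0,\qquad v_0>0\text{ on }\overline\Omega.\tag{6}
$$

*Then (1) has a unique global nonnegative classical solution. If also $\inf\gamma>0$, then $u$ and $v$ are bounded on $(0,\infty)\times\Omega$.*

*(b) Suppose only that $A^{-1}u_0$ and $v_0$ are bounded. Then the solution constructed in Theorem 1 satisfies $v\in L^\infty(Q_T)$ and $u\in L^2(Q_T)$ for every $T>0$.*

**Proposition 4.** *Each of the following implies that (H1) or (H2) holds:*

1. *$\gamma$ is bounded;*
2. *$\liminf_{s\to\infty}\gamma(s)>1/\tau$;*
3. *$\log(1+\gamma)$ is uniformly continuous;*
4. *$\gamma\in C^1$ and, for some $C>0$, $\gamma'(s)\le C(1+\gamma(s)^2)$ for large $s$.*

*Proof.* Case 1 gives (H1), and case 2 gives (H2). In cases 3 and 4 we may assume that $\gamma$ is unbounded, so that $K_j=\gamma(M_j)\to\infty$ for some $M_j\to\infty$.

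In case 3 there is $\delta>0$ with $1+\gamma\ge(1+K_j)/2$ on $[M_j-\delta,M_j]$. Hence $\beta(M_j)\to\infty$.

In case 4, $\theta=\arctan(1/\gamma)$ satisfies $\theta'\ge-C$ for large $s$. For large $j$ and $0\le r\le1/(2C)$, we get $\theta\le K_j^{-1}+Cr\le\pi/4$ on $[M_j-r,M_j]$. On this interval $1/\gamma=\tan\theta\le2\theta$. Therefore

$$
\beta(M_j)\ge\int_0^{1/(2C)}\Big(\frac{\tau}{2(K_j^{-1}+Cr)}-1\Big)dr\to\infty.\qquad\square
$$

Monotone motilities fall under case 1 or case 2. So Theorem 3(a) covers every motility in the classical results quoted above. It also covers the two examples (4), which satisfy (H1) and (H2) respectively.

The papers [9, 14] allow $\gamma$ to be singular at $0$, and the same is possible in Theorem 3(a). Indeed, classical solutions satisfy $v\ge v_*>0$ with $v_*$ independent of $\gamma$ [9, Proposition 2.1], so $\gamma$ may be modified near $0$.

Theorem 3(b) applies under (3). In that setting [6] obtains $v\in L^q(Q_T)$ for $q<\infty$ and $u\in L^p(Q_T)$ for $p<2$; we reach both endpoints.

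We do not claim uniqueness of very weak solutions. We also leave open whether smooth solutions can blow up in finite time when both (H1) and (H2) fail.

### Method and credit

The main new estimate, Lemma 6, pairs the time integral of $u\gamma(v)$ with supersolutions of the signal equation. It controls $u\gamma(v)$ on the set where $v$ is large, using only the values of $\gamma$ on a fixed compact interval.

Integrating the equation in time is a standard device in duality methods [13, 1]. The equation for $A^{-1}u$ is due to Fujie and Jiang [7]. Iteration of $A^{-1}$ and the use of monotone minorants of $\gamma$ appear in [9]. Theorems 1 and 2 parallel a theorem of Brezis, Marcus and Ponce [2], by which diffuse measures are the positive data admissible for every absorption term in a semilinear elliptic equation.

## 2. Preliminaries

Write $L=\tau\partial_t+A$ and $S(r)=e^{-r}e^{r\Delta}$, where $e^{r\Delta}$ is the Neumann heat semigroup. The operator $A^{-1}=\int_0^\infty S(r)\,dr$ preserves positivity, constants and integrals. For $\mu\in\mathcal M_+$, the function $A^{-1}\mu$ is lower semicontinuous on $\overline\Omega$.

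The Neumann heat kernel satisfies two-sided Gaussian bounds [5, 4]: for some $c\ge1$,

$$
c^{-1}r^{-N/2}e^{-c|x-\xi|^2/r}\le p_r(x,\xi)\le c\,r^{-N/2}e^{-|x-\xi|^2/(cr)},\qquad 0<r\le1,\quad x,\xi\in\overline\Omega.
$$

Put $\kappa=c^2$. We use three consequences.

- **(K1)** If $f\ge0$ and $0<\kappa r\le\rho\le1$, then $S(r)f\le C(\rho/r)^{N/2}S(\rho)f$.
- **(K2)** $G(x,\xi)$ is comparable to $\Phi(|x-\xi|)$, where $\Phi(d)=d^{2-N}$ for $N\ge3$ and $\Phi(d)=\log(2+1/d)$ for $N=2$. In particular, $A^{-1}:L^1\to L^q$ is bounded for some $q>1$, which we fix.
- **(K3)** $A^{-N}=\frac1{(N-1)!}\int_0^\infty r^{N-1}S(r)\,dr$ is bounded from $L^1$ to $L^\infty$.

The only result about (1) that we import is local existence with a continuation criterion.

**Proposition 5** ([9, Propositions 2.1 and 2.2], based on [10, 14]). *Let $\gamma\in C^3$ be a motility, and assume (6). Then (1) has a unique maximal nonnegative classical solution, with*

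$$
u,v\in C([0,T_{\max})\times\overline\Omega)\cap C^{1,2}((0,T_{\max})\times\overline\Omega).
$$

*If $v$ is bounded on $[0,T_{\max})\times\Omega$, then $T_{\max}=\infty$ and $u$ is bounded on $[0,\infty)\times\Omega$.*

A *regular solution on $[0,T]$* means a nonnegative solution of (1) in $C^{1,2}([0,T]\times\overline\Omega)$, with $\gamma\in C^3$. Integrating the equations over $\Omega$ gives

$$
\|u(t)\|_1=\|u_0\|_1,\qquad\|v(t)\|_1\le\max\{\|u_0\|_1,\|v_0\|_1\}.
$$

Duhamel's formula reads

$$
v(t)=S(t/\tau)v_0+\int_0^{t/\tau}S(r)u(t-\tau r)\,dr.\tag{7}
$$

## 3. Estimates valid for every motility

We state the estimates for an arbitrary nonnegative solution $y$ of the linear equation satisfied by $u$. This will let us split rough initial data into two parts.

**Lemma 6.** *Given $T,m>0$, there is $M_0=M_0(\Omega,\tau,T,m)$ with the following property. Let $(u,v)$ be a regular solution on $[0,T']$, where $T'\le T$ and $\|u_0\|_1,\|v_0\|_1\le m$. Let $0\le y\in C^{1,2}([0,T']\times\overline\Omega)$ solve*

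$$
y_t=\Delta z,\qquad z=\gamma(v)y,\qquad\partial_\nu z=0,\qquad y(0)=y_0 .
$$

*Put $Z(t)=\int_0^tz(s)\,ds$ and $b=\|A^{-1}y_0\|_\infty$. Then, on $Q_{T'}$,*

$$
\iint(1+\gamma(v))\,y\le C\|y_0\|_1,\tag{8}
$$

$$
Z+A^{-1}y\le Cb,\tag{9}
$$

$$
\iint(1+\gamma(v))\,vy\le Cb,\qquad\iint\gamma(v)y^2\le Cb^2.\tag{10}
$$

*The constant $C$ depends only on $\Omega,\tau,T,m$ and an upper bound for $\gamma^*(M_0)$.*

*Proof.* The function $Z$ is nonnegative and nondecreasing in time. It satisfies $\partial_\nu Z=0$ and $\Delta Z=y-y_0$. Hence

$$
Z+A^{-1}y=A^{-1}y_0+A^{-1}Z.\tag{11}
$$

Write $Z_*=Z(T')$. Let $\psi\in C^{1,2}([0,T']\times\overline\Omega)$ satisfy $\partial_\nu\psi=0$. Integration by parts gives

$$
\iint(\tau z+y)\psi+\iint Z\,L\psi=\tau\int Z_*\psi(T')+\iint(Z+y_0)\psi .
$$

If $\psi\ge0$ and $L\psi\ge0$, it follows that

$$
\iint(\tau z+y)\psi\le(\tau+T)\sup_t\int Z_*\psi(t)+\iint y_0\psi.\tag{12}
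$$

*Proof of (8).* Take $\psi=f(v)$ with $f(s)=s/(M+s)$ and $M>0$. Since $f$ is increasing and concave with $f(0)=0$,

$$
L\psi=f'(v)u-f''(v)|\nabla v|^2+f(v)-vf'(v)\ge0.
$$

Also $0\le\psi\le1$ and $\|\psi(t)\|_1\le m/M$. Therefore $\|\psi(t)\|_{q'}\le(m/M)^{1/q'}$, where $q'=q/(q-1)$.

Let $I=\iint z=\|Z_*\|_1$, which is finite. By (11) and (K2), $\|Z_*\|_q\le C_\Omega(I+\|y_0\|_1)$. Since $\psi\ge1/2$ on $\{v\ge M\}$, inequality (12) yields

$$
\frac\tau2\iint_{\{v\ge M\}}z\le C_\Omega(\tau+T)\Big(\frac mM\Big)^{1/q'}(I+\|y_0\|_1)+T\|y_0\|_1 .
$$

Choose $M=M_0$ so that $C_\Omega(\tau+T)(m/M_0)^{1/q'}\le\tau/4$. This choice does not involve $\gamma$. Since the mass of $y$ is conserved,

$$
\iint_{\{v<M_0\}}z\le T\gamma^*(M_0)\|y_0\|_1.
$$

Adding the two contributions and absorbing $I/2$ gives

$$
I\le\big(1+4T/\tau+2T\gamma^*(M_0)\big)\|y_0\|_1.
$$

Together with $\iint y\le T\|y_0\|_1$, this proves (8).

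*Proof of (9).* By (11), $Z_*\le b+A^{-1}Z_*$. Iterating $N$ times and using (K3),

$$
Z_*\le Nb+A^{-N}Z_*\le Nb+CI.
$$

Moreover $\|y_0\|_1=\|A^{-1}y_0\|_1\le|\Omega|b$. Hence $Z\le Z_*\le Cb$ by (8), and (11) gives (9).

*Proof of (10).* Take $\psi=v$ in (12). This is allowed because $Lv=u\ge0$. The first term on the right of (12) is at most $(\tau+T)m\|Z_*\|_\infty\le Cb$. The second is

$$
\iint y_0v=\iint(A^{-1}y_0)\,Av=\iint(A^{-1}y_0)(u-\tau v_t)\le b\,(T+\tau)m.
$$

This proves the first bound in (10). For the second,

$$
\iint\gamma(v)y^2=\iint Z_t\,(y_0+\Delta Z)=\int Z_*y_0-\frac12\int|\nabla Z_*|^2\le Cb^2.\qquad\square
$$

## 4. Pointwise bounds on the signal

In this section

$$
z=u\gamma(v),\qquad w=A^{-1}u,\qquad Y(t)=\int_0^te^{-(t-s)/\tau}z(s)\,ds.
$$

Applying $A^{-1}$ to the first equation of (1) gives

$$
w_t+z=A^{-1}z.\tag{13}
$$

**Lemma 7.** *Let $(u,v)$ be a regular solution on $[0,T]$ with $w\le R$ and $Y\le R$. Let $M=\max_{[0,T]\times\overline\Omega}v$, and suppose $\|v_0\|_\infty\le\ell\le M$. Then*

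$$
M\le\ell+C_1R\,\omega(\gamma^*(M)),\tag{14}
$$

$$
\beta(M)\le R+\tau\ell\,\gamma^*(\ell),\tag{15}
$$

*where $C_1$ depends only on $\Omega$ and $\tau$.*

*Proof of (14).* Put $K=\gamma^*(M)$, $r_0=1/(e\kappa)$ and $\lambda=2\tau K+1/r_0$. We split the integral in (7) at $r=1/\lambda\le r_0$. The constants below depend only on $\Omega$ and $\tau$.

By (13), $w_t\ge-Ku$. Hence, for $0<r<t/\tau$,

$$
\frac d{dr}\big[S(\lambda r)w(t-\tau r)\big]=-S(\lambda r)(\lambda u+\tau w_t)(t-\tau r)\le-\frac\lambda2S(\lambda r)u(t-\tau r).
$$

Integrating and using $0\le w\le R$, we obtain

$$
\int_0^{t/\tau}S(\lambda r)u(t-\tau r)\,dr\le\frac{2R}\lambda .
$$

For $r\le1/\lambda$ we may apply (K1) with $\rho=\lambda r$. So this range contributes at most $C\lambda^{N/2-1}R$ to (7).

For any time $s$ and any $r\le r_0$, (K1) also gives

$$
R\ge w(s)\ge\int_{\kappa r}^1S(\rho)u(s)\,d\rho\ge C^{-1}S(r)u(s)\int_{\kappa r}^1(r/\rho)^{N/2}d\rho .
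$$

Thus, for $r\le r_0$,

$$
S(r)u(s)\le\frac{CR}{r}\quad(N\ge3),\qquad S(r)u(s)\le\frac{CR}{r\log(1/(\kappa r))}\quad(N=2).
$$

The semigroup property then gives $S(r)u(s)\le CRe^{-r}$ for $r\ge r_0$. So the range $r\ge1/\lambda$ contributes at most $CR(1+\log\lambda)$ if $N\ge3$, and at most $CR(1+\log\log(\lambda/\kappa))$ if $N=2$.

Each contribution is bounded by $CR\,\omega(K)$. Since $S(t/\tau)v_0\le\ell$, (14) follows.

*Proof of (15).* We have $\tau Y_t+Y=\tau z$, $\partial_\nu Y=0$, and

$$
\Delta Y=\int_0^te^{-(t-s)/\tau}u_t(s)\,ds=u(t)-e^{-t/\tau}u_0-\frac1\tau\int_0^te^{-(t-s)/\tau}u(s)\,ds\le u .
$$

Hence

$$
LY\ge(\tau\gamma(v)-1)u.\tag{16}
$$

For $0\le s\le M$ put

$$
g(s)=\Big(\tau\min_{[s,M]}\gamma-1\Big)_+,\qquad H(s)=\int_\ell^sg.
$$

The function $g$ is continuous, nonnegative and nondecreasing. So $H$ is convex, $H\le0$ on $[0,\ell]$, and $H(s)\le sg(s)$.

We claim that $H(v)\le Y$. Otherwise $H(v)-Y$ has a positive maximum at some $(t_*,x_*)\in[0,T]\times\overline\Omega$. Put $\sigma=v(t_*,x_*)$. Then $H(\sigma)>0$, so $\sigma>\ell$, $t_*>0$ and $g(\sigma)>0$.

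Since $H$ lies above its tangent at $\sigma$, the $C^{1,2}$ function $F=g(\sigma)v-Y$ also attains its maximum at $(t_*,x_*)$. This maximum is positive because $\sigma g(\sigma)\ge H(\sigma)$.

At this point $F_t\ge0$ and $\Delta F\le0$. The latter holds also if $x_*\in\partial\Omega$: the Neumann condition makes the full gradient vanish there, and Taylor's formula in inward directions shows that the Hessian is nonpositive. Thus $LF(t_*,x_*)>0$.

On the other hand, $g(\sigma)>0$ implies $g(\sigma)+1\le\tau\gamma(\sigma)$. By (16),

$$
LF(t_*,x_*)\le\big(g(\sigma)+1-\tau\gamma(\sigma)\big)u(t_*,x_*)\le0.
$$

This contradiction proves the claim. At a point where $v=M$ we get $H(M)\le R$. Finally,

$$
\beta(M)=H(M)+\int_0^\ell g\le R+\tau\ell\gamma^*(\ell).\qquad\square
$$

### Proof of Theorem 3(a)

Take the maximal solution from Proposition 5. After a small shift of the initial time, it is regular on $[0,T']$ for every $T'<T_{\max}$. Let $\ell=\|v_0\|_\infty$.

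**Global existence.** Suppose $T_{\max}<\infty$. Apply Lemma 6 with $T=T_{\max}$ and $y=u$. Since $Y\le Z$, there is $R$ such that $w,Y\le R$ on $[0,T_{\max})\times\Omega$.

By (H1) or (H2), there is a number $M>\ell$ for which (14) or (15) is false. If $\|v(t)\|_\infty$ ever reached $M$, Lemma 7 applied up to the first such time would give a contradiction. So $v<M$ throughout, which contradicts Proposition 5. Hence $T_{\max}=\infty$.

**Uniform bounds.** Suppose $\gamma\ge\alpha>0$. By the same argument and Proposition 5, it suffices to bound $w$ and $Y$ uniformly in time. Below, bars denote spatial means, and constants are independent of $t$. Let

$$
P(t)=\int_0^\infty\big(e^{r\Delta}u(t)-\bar u\big)\,dr
$$

be the mean-zero Neumann solution of $-\Delta P=u-\bar u$.

By mass conservation and the spectral gap, $\|e^{r\Delta}u(t)-\bar u\|_\infty\le Ce^{-r/C}$ for $r\ge1$. Consequently

$$
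\|P\|_1\le C,\qquad w\le\int_0^1e^{r\Delta}u\,dr+C\le P+C'.
$$

Moreover, $P_t=\bar z-z\le\bar z-\alpha u\le\bar z+\alpha\Delta P$. Duhamel's formula and (8), applied on $[t,t+1]$, give

$$
P(t+1)\le e^{\alpha\Delta}P(t)+\int_t^{t+1}\bar z\,ds\le C\|P(t)\|_1+C\le C'.
$$

Thus $w$ is uniformly bounded. Now (9), applied on $[t,t+1]$, bounds $\int_t^{t+1}z(s,x)\,ds$ uniformly in $(t,x)$. Summing over unit intervals with the exponential weight bounds $Y$. $\square$

## 5. Proofs of Theorem 1 and Theorem 3(b)

If $u_0=0$, take $u=0$ and $v=S(t/\tau)v_0$. Assume from now on that $u_0\ne0$.

**Step 1: splitting the initial density.** For $k\in\mathbb N$, the set $F_k=\{A^{-1}u_0\le k\}\subset\overline\Omega$ is compact. Let $\mu_k$ be the restriction of $u_0$ to $F_k$. Since $u_0$ is diffuse,

$$
\delta_k:=(u_0-\mu_k)(\overline\Omega)\to0.
$$

A classical argument from potential theory shows that $\mu_k$ has bounded potential. We may assume $F_k\neq\emptyset$. Given $x\in\overline\Omega$, let $x'$ be a nearest point of $F_k$. Then $|x'-\xi|\le2|x-\xi|$ for all $\xi\in F_k$. By (K2), $G(x,\xi)\le CG(x',\xi)$ for these $\xi$. Hence

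$$
A^{-1}\mu_k(x)\le CA^{-1}u_0(x')\le Ck.\tag{17}
$$

**Step 2: approximation.** Choose smooth bounded motilities $\gamma_n$ converging to $\gamma$ locally uniformly on $[0,\infty)$. Set

$$
u_{0,n}=e^{\Delta/n}u_0,\qquad v_{0,n}=e^{\Delta/n}v_0+1/n .
$$

Each $\gamma_n$ satisfies (H1), so Theorem 3(a) gives a global classical solution $(u_n,v_n)$. Put $a_n=\gamma_n(v_n)$ and fix $T>0$.

The data are smooth and satisfy the Neumann condition. For fixed $n$, linear parabolic theory [11] therefore applies up to $t=0$. It shows successively that $\nabla v_n$ is Hölder continuous, that $u_n$ is Hölder continuous, and that $v_n\in C^{1+\theta/2,2+\theta}(\overline{Q_T})$ for some $\theta>0$.

So the linear problem $y_t=\Delta(a_ny)$, $\partial_\nu y=0$, is uniformly parabolic with Hölder coefficients, and $\partial_\nu a_n=0$. For each smooth nonnegative datum satisfying the Neumann condition, it has a unique solution. This solution is nonnegative and lies in $C^{1,2}(\overline{Q_T})$. In particular, $(u_n,v_n)$ is regular on $[0,T]$.

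Let $y_{n,k}$ be the solution with datum $e^{\Delta/n}\mu_k$. Then $u_n-y_{n,k}$ is the nonnegative solution with datum $e^{\Delta/n}(u_0-\mu_k)$, which has mass $\delta_k$. By (17), $\|A^{-1}y_{n,k}(0)\|_\infty\le Ck$.

Apply Lemma 6 with $m=u_0(\overline\Omega)+v_0(\overline\Omega)+|\Omega|$. Since $\sup_n\gamma_n^*(M_0)<\infty$, we obtain

$$
\iint_{Q_T}(1+a_n)(u_n-y_{n,k})\le C\delta_k,\qquad\iint_{Q_T}\big[(1+a_n)v_ny_{n,k}+a_ny_{n,k}^2\big]\le C_k .\tag{18}
$$

Here $C$ is independent of $n$ and $k$, and $C_k$ is independent of $n$.

**Step 3: uniform integrability.** For $M>0$ let

$$
D_M=\sup_n\max_{[0,M]}\frac{1+\gamma_n}{\sqrt{\gamma_n}}.
$$

This is finite because $\gamma_n\to\gamma>0$ uniformly on $[0,M]$. Let $E\subset Q_T$ be measurable. Write $u_n=(u_n-y_{n,k})+y_{n,k}$, and split the second term according to whether $v_n>M$. By (18) and the Cauchy–Schwarz inequality,

$$
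\iint_E(1+a_n)u_n\le C\delta_k+\frac{C_k}M+D_M\sqrt{C_k|E|}.
$$

Choose first $k$ large, then $M$ large, and then $|E|$ small. This shows that $(u_n)$ and $(a_nu_n)$ are uniformly integrable on $Q_T$. Taking $E=Q_T$ shows that they are bounded in $L^1(Q_T)$.

By the Dunford–Pettis theorem and a diagonal argument, along a subsequence

$$
u_n\rightharpoonup u,\qquad a_nu_n\rightharpoonup z\qquad\text{in }L^1(Q_T)\text{ for every }T.
$$

In particular, $u\ge0$ and $\int u(t)=u_0(\overline\Omega)$ for a.e. $t$.

**Step 4: passage to the limit.** Define $v$ by (7), and compare it with the same formula for $v_n$ at a fixed time $t>0$.

- The initial terms converge in $L^1(\Omega)$.
- In both formulas, the part of the integral with $r<\delta$ has $L^1$ norm at most $m\delta$.
- For $r\ge\delta$ the kernel of $S(r)$ is bounded. By the weak convergence of $u_n$, this part converges pointwise and boundedly in $x$.

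Hence $v_n(t)\to v(t)$ in $L^1(\Omega)$. By dominated convergence, $v_n\to v$ in $L^1(Q_T)$. After a further extraction, the convergence also holds a.e.

By Egorov's theorem, up to a null set $Q_T$ is an increasing union of sets on which $v$ is bounded and $v_n\to v$ uniformly. On each such set, $a_n\to\gamma(v)$ uniformly, so $a_nu_n\rightharpoonup\gamma(v)u$ there. Therefore $u\gamma(v)=z\in L^1(Q_T)$.

The initial data converge weakly as measures on $\overline\Omega$. Every term of (2) now passes to the limit, so $(u,v)$ is a global very weak solution.

If $A^{-1}u_0$ is bounded, then $\|A^{-1}u_{0,n}\|_\infty\le\|A^{-1}u_0\|_\infty$. So (9) and (10) hold for $y=u_n$, uniformly in $n$. The bound on $A^{-1}u_n$ passes to the weak limit. The bounds (10) pass to the limit on each Egorov set by weak lower semicontinuity, and then to $Q_T$ by monotone convergence. This proves (5) and completes the proof of Theorem 1. $\square$

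**Proof of Theorem 3(b).** Fix $T$ and let $\ell=\|v_0\|_\infty+1$. By (9), the functions $w$ and $Y$ associated with $(u_n,v_n)$ are bounded on $Q_T$ by a constant $R$ independent of $n$.

Choose $M>\ell$ for which (14) or (15) is false for $\gamma$. Since $\gamma_n\to\gamma$ uniformly on $[0,M]$, the same inequality is false for $\gamma_n$ when $n$ is large. As in the proof of part (a), Lemma 7 gives $v_n<M$ on $Q_T$.

Hence $v\le M$, and so $\gamma(v)\ge\min_{[0,M]}\gamma>0$ on $Q_T$. Now (5) gives $u\in L^2(Q_T)$. $\square$

## 6. Proof of Theorem 2

Recall that $v_0=A^{-1}u_0$. Let $\Sigma=\{x\in\overline\Omega:v_0(x)=\infty\}$. By assumption, $u_0(\Sigma)>0$.

**Step 1: test functions and the choice of $\gamma$.** For $k\ge1$ put $\phi_k=\min\{v_0/k^2,1\}$. We have $S(r)v_0=\int_r^\infty S(\rho)u_0\,d\rho\le v_0$ and $S(r)1\le1$. Hence $S(r)\phi_k\le\phi_k$ for all $r>0$.

The function $\phi_k$ equals $1$ on the relatively open set $\{v_0>k^2\}$, which contains $\Sigma$. So $S(r)\phi_k\to1$ pointwise on $\Sigma$ as $r\to0$. Choose $r_k>0$ such that $\zeta_k=S(r_k)\phi_k$ satisfies

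$$
\int\zeta_k\,du_0\ge\tfrac12u_0(\Sigma).\tag{19}
$$

The function $\zeta_k$ is smooth on $\overline\Omega$ and satisfies the Neumann condition. Also $S(r)\zeta_k\le\zeta_k$, and differentiating at $r=0$ gives $A\zeta_k\ge0$. In summary,

$$
0\le\zeta_k\le\min\{v_0/k^2,1\},\qquad A\zeta_k\ge0,\qquad\int A\zeta_k=\int\zeta_k\le\frac{\|v_0\|_1}{k^2}.\tag{20}
$$

Choose a smooth decreasing motility $\gamma\le1$ with

$$
\gamma(k)\,\|A\zeta_k\|_\infty\le1/k\qquad\text{for all }k\ge1.\tag{21}
$$

Suppose that $(u,v)$ is a very weak solution on $[0,T)$. After decreasing $T$, we may assume that $T\le1$ and $u,v\in L^1(Q_T)$. Put $z=u\gamma(v)\le u$ and $w=A^{-1}u$.

**Step 2: a lower bound for $v$.** Testing the first identity in (2) with $A^{-1}\varphi$ gives

$$
w(t)=v_0+\int_0^t(A^{-1}z-z)\,ds.
$$

We use this representative of $w$, which is absolutely continuous in $t$ for a.e. $x$. Since $z\le u$,

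$$
w_t+z=A^{-1}z\le w.\tag{22}
$$

It follows that $f=e^{-t}w-v$ has zero initial value and satisfies, in the very weak sense,

$$
Lf=e^{-t}(\tau w_t-\tau w+u)-u\le0.
$$

For $0\le\chi\in C_c^\infty(Q_T)$, let $\varphi$ be the Neumann solution of $-\tau\varphi_t+A\varphi=\chi$ with $\varphi(T)=0$. It is a nonnegative admissible test function, so $\iint f\chi\le0$. Thus $f\le0$, and hence $w\le3v$ a.e. in $Q_T$.

By (22), $0\le z\le w-w_t$. Therefore, for a.e. $x$,

$$
\int_0^Tz\,\mathbf 1_{\{v\le k\}}\,dt\le\int_0^T(w-w_t)\mathbf 1_{\{w\le3k\}}\,dt\le3k-\int_0^T\partial_t\min\{w,3k\}\,dt\le6k.\tag{23}
$$

**Step 3: the contradiction.** For a.e. $t\in(0,T)$ we have $u(t)\in L^1(\Omega)$ and, by (2), for all $k$,

$$
\int\zeta_k\,du_0-\int u(t)\zeta_k=-\iint_{Q_t}z\,\Delta\zeta_k\le\iint_{Q_T}z\,A\zeta_k .
$$

Fix such a $t$. Split the last integral into $\{v\le k\}$ and $\{v>k\}$. On the first set use (20) and (23). On the second use $z\le\gamma(k)u$ and (21). With (19), this gives

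$$
\tfrac12u_0(\Sigma)\le\int u(t)\zeta_k+\frac{6\|v_0\|_1}{k}+\frac{\|u\|_{L^1(Q_T)}}k .
$$

By (20), $0\le\zeta_k\le1$ and $\zeta_k\to0$ a.e. So the right side tends to zero by dominated convergence. This contradicts $u_0(\Sigma)>0$. $\square$
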